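# COMBINATORIAL FORMS BY FINITE DIFFERENCES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A Kähler differential on a scheme $X/S$ is a function of two neighboring points which is zero when the points coincide. In A. Kock's theory of forms on manifolds [7], [8], [9], the same description serves in every degree: an $n$-form is a function of $n+1$ mutually neighboring points which is zero as soon as two of them coincide. L. Breen and W. Messing showed that this remains correct on any relative scheme, with no hypothesis of smoothness, flatness or finiteness, and without inverting 2 ([1] theorems 1.11 and 1.16). There are then two notions of mutual neighbors. The weak one yields the anti-symmetric power $\Omega^{(n)}_{X/S}$ of $\Omega^1_{X/S}$, and the strong one the exterior power $\Omega^n_{X/S}$. Their theory of group-valued forms rests on this comparison theorem, of which we give here a short proof.

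The argument in [1] is an analysis of ideals. A map $\nu$ from classical to combinatorial forms is constructed through the tensor powers of the ring of 1-jets. Its surjectivity comes from three lemmas and an induction, which show that certain intersections of ideals are products (*loc. cit.* 1.3–1.7). Its injectivity comes from computing the intersection of one of these products with the ideal of relations. Strong forms are treated afterwards.

We replace this analysis by a formula. Consider the map

$$\varphi(b_0\otimes\cdots\otimes b_n)=b_0\,db_1\cdots db_n .$$

By the Leibniz rule it is defined on *all* functions of an infinitesimal simplex, whether or not they are forms. If $\varepsilon_i$ denotes the substitution of the vertex $x_0$ for the vertex $x_i$, then

$$\varphi\nu=1,\qquad \nu\varphi=(1-\varepsilon_n)\cdots(1-\varepsilon_1).$$

Since each $\varepsilon_i$ kills combinatorial forms, the theorem follows. The gain from working with all functions is that they are spanned by pure tensors, on which the second identity is evident. No generators for an intersection of ideals have to be found, and the weak and strong cases are settled together.

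The ingredients have a history. The map $\nu$ and the elementary observations of 1.2 below appear in [1]. The map $\varphi$ is the classical passage from Alexander–Spanier cochains to differential forms (see [5] §1). Products of operators $1-\varepsilon_i$ are the usual means of normalizing a cosimplicial group, and one such factor occurs in the induction of [1] proposition 1.6. The closest earlier argument known to us is that of H. Stel [10], who also exhibits two inverse maps. He treats smooth functions on Euclidean space, using coordinates and Taylor's theorem with remainder. A different approach to infinitesimal cochains goes through multiplicative forms of the Dold–Kan correspondence: see Beilinson's small algebras ([2] chapter 7), Castiglioni and Cortiñas [4], and Cabrera and del Hoyo [3]. Our proof needs neither expansions nor this correspondence. Its only input is the universal property of $\Omega^1$.

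Section 1 contains the whole proof of the comparison theorem, including the five descriptions of the ideal of forms and the compatibility with permutations, products and differentials. The other two sections recover its principal consequences in [1]. Section 2 identifies forms with values in a possibly non-representable sheaf, together with their bracket. Section 3 obtains the structure equations, in all degrees and with no smoothness assumption.

## 1. Infinitesimal simplices and the comparison theorem

**1.1** We begin with $S=\mathrm{Spec}(R)$ and $X=\mathrm{Spec}(B)$. Let $x_0,\dots,x_n$ be the canonical homomorphisms from $B$ to its tensor power $B^{\otimes\,n+1}$ over $R$, which we view as a $B$-algebra through $x_0$. Set

$$d_{rs}b=x_s(b)-x_r(b),\qquad d_i=d_{0i}.$$

**Definition 1.1** ([1] definitions 1.2, 1.8, 1.15). *The ring of weak infinitesimal $n$-simplices is the quotient of $B^{\otimes\,n+1}$ by the ideal generated by all products $d_{rs}a\,d_{rs}c$. The ring of strong ones is its quotient by all products $d_ra\,d_sa$. Let $A_n$ denote either ring, and let $J_{rs}\subset A_n$ be the ideal generated by the $d_{rs}b$. The module of combinatorial $n$-forms is*

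$$\Psi^n=\bigcap_{r<s}J_{rs},\qquad \Psi^0=B .$$

Strong forms are defined in [1] as the product $\prod_iJ_{0i}$. Theorem 1.3 will show that this is the same ideal.

In the weak case, let $W=\bigoplus W^n$ be the tensor algebra of $\Omega^1=\Omega^1_{B/R}$ modulo the relations $\alpha\beta+\beta\alpha=0$, so that $W^n=\Omega^{(n)}_{B/R}$. In the strong case, let $W$ be the exterior algebra, so that $W^n=\Omega^n_{B/R}$.

**1.2** Expanding $d_{rs}=d_s-d_r$ shows that the ideal defining $A_n$ is generated by the following elements, where $r,s\geq1$ and $r<s$:

$$d_ra\,d_rc,\qquad d_ra\,d_sc+d_rc\,d_sa,\qquad\text{and, in the strong case,}\quad d_ra\,d_sa. \tag{1.2.1}$$

It also shows that in the strong case $d_{ij}a\,d_{kl}a=0$ for all indices. The relations are therefore preserved by any substitution of vertices, and we may write $f(x_{i_0},\dots,x_{i_m})\in A_n$ for $f\in A_m$.

The substitution of $x_r$ for $x_s$ kills $J_{rs}$ and is the identity modulo $J_{rs}$. Its kernel is thus $J_{rs}$, which is to say that $J_{rs}$ consists of the functions vanishing on the diagonal $x_r=x_s$. Since $J_{rs}^2=0$, we also have the following rule:

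$$\text{if } f\in J_{rs}, \text{ then } fg \text{ is unchanged when } x_s \text{ is replaced by } x_r \text{ in } g. \tag{1.2.2}$$

Finally $A_n=B\oplus\mathfrak m$, where $\mathfrak m=\sum_iJ_{0i}$ satisfies $\mathfrak m^{n+1}=0$. For a general $X/S$, the schemes of weak and strong simplices are accordingly nilpotent thickenings of $X$, given over an affine open set by $\mathrm{Spec}(A_n)$. The combinatorial forms on étale $X$-schemes make up sheaves $\underline\Psi^{(n)}_{X/S}$ and $\underline\Psi^n_{X/S}$.

**1.3** We now construct the two maps and compose them.

**Lemma 1.2.** *There are $B$-linear maps $\nu:W^n\to A_n$ and $\varphi:A_n\to W^n$ such that*

$$\nu(b_0\,db_1\cdots db_n)=x_0(b_0)\,d_1b_1\cdots d_nb_n,\qquad \varphi(b_0\otimes\cdots\otimes b_n)=b_0\,db_1\cdots db_n .$$

*They satisfy $\varphi\nu=1$.*

*Proof.* We have $d_i(ac)=x_0(a)\,d_ic+x_0(c)\,d_ia+d_ia\,d_ic$, and the last term is zero in $A_n$. So $d_i:B\to A_n$ is an $R$-derivation, and induces a $B$-linear map $\Omega^1\to A_n$. Since the $db$ generate $\Omega^1$, the relations (1.2.1) make the product of these $n$ maps anti-symmetric, and alternating in the strong case. This defines $\nu$.

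The formula for $\varphi$ defines a map on $B^{\otimes\,n+1}$. Let $t=b_0\otimes\cdots\otimes b_n$. Because $d(ab_r)-a\,db_r=b_r\,da$, the value $\varphi(t\,d_ra)$ is obtained from $\varphi(t)$ by replacing $db_r$ with $b_r\,da$. The result is $B$-linear in $b_r$ as well as in $b_0$, so that $\varphi(t\,d_ra\,d_rc)=0$. For $r<s$, the same replacement made in positions $r$ and $s$ gives

$$\varphi(t\,d_ra\,d_sc)=b_0b_rb_s\;db_1\cdots da\cdots dc\cdots db_n .$$

This changes sign when $a$ and $c$ are exchanged, and in the strong case it vanishes when $a=c$. Hence $\varphi$ kills every multiple of the elements (1.2.1), and descends to $A_n$.

In the expansion of $x_0(b_0)\prod_i(x_i(b_i)-x_0(b_i))$, every term other than $t$ has a 1 in some position $i\geq1$. As $d1=0$, we get $\varphi\nu=1$. □

**Theorem 1.3** (Breen–Messing). *For $n\geq1$, the map $\nu$ is an isomorphism of $W^n$ onto $\Psi^n$, and*

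$$\Psi^n=\prod_{i=1}^nJ_{0i}=\bigcap_{i=1}^nJ_{0i}=\prod_{i=1}^nJ_{i-1,i}=\bigcap_{i=1}^nJ_{i-1,i}. \tag{1.3.1}$$

*For every morphism of schemes $X\to S$, it induces isomorphisms*

$$\Omega^{(n)}_{X/S}\simeq\underline\Psi^{(n)}_{X/S},\qquad \Omega^n_{X/S}\simeq\underline\Psi^n_{X/S}$$

*of modules on the small étale site of $X$.*

*Proof.* The map $\nu$ is injective by the lemma. Its image lies in $\Psi^n$: for $r<s$, substituting $x_r$ for $x_s$ in $d_1b_1\cdots d_nb_n$ produces a zero factor if $r=0$, and two factors in $J_{0r}$ otherwise.

Put either $i'=0$ for all $i$, or $i'=i-1$ for all $i$, and let $\varepsilon_i$ substitute $x_{i'}$ for $x_i$. Apply $1-\varepsilon_1,\dots,1-\varepsilon_n$ in turn to $t=x_0(b_0)\cdots x_n(b_n)$. At the $i$th step, the only factor involving $x_i$ is $x_i(b_i)$. Therefore

$$(1-\varepsilon_n)\cdots(1-\varepsilon_1)\,t\;=\;x_0(b_0)\prod_{i=1}^nd_{i'i}b_i\;=\;\nu\varphi(t). \tag{1.3.2}$$

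For $i'=0$ the second equality is the definition of $\nu$. For $i'=i-1$ it follows from (1.2.2), applied from left to right: the factor $d_{i-1}b_{i-1}$ allows $x_{i-1}$ to be replaced by $x_0$ in the next factor.

Pure tensors span $A_n$, so (1.3.2) gives $f=\nu\varphi(f)$ for every $f$ killed by all the $\varepsilon_i$. Its middle term shows that $\mathrm{Im}\,\nu\subset\prod_iJ_{i'i}$. Thus

$$\Psi^n\subset\bigcap_iJ_{i'i}\subset\mathrm{Im}\,\nu\subset\Psi^n\qquad\text{and}\qquad\mathrm{Im}\,\nu\subset\prod_iJ_{i'i}\subset\bigcap_iJ_{i'i},$$

and all these ideals are equal. Since $\nu$ is natural in $R\to B$, the affine isomorphisms glue, compatibly with étale maps. □

**1.4** For $f\in A_m$ and $g\in A_n$, the product and the coboundary are defined by

$$f*g=f(x_0,\dots,x_m)\,g(x_m,\dots,x_{m+n}),\qquad \delta g=\sum_{i=0}^{n+1}(-1)^ig(x_0,\dots,\widehat{x_i},\dots,x_{n+1}).$$

**Proposition 1.4.** *i) Permutations of the vertices act on $\Psi^n$ by their sign.*

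*ii) For $\alpha\in W^m$ and $\beta\in W^n$, we have $\nu(\alpha)*\nu(\beta)=\nu(\alpha\beta)$.*

*iii) We have $\delta\nu=\nu d$, where $d(b_0\,db_1\cdots db_n)=db_0\,db_1\cdots db_n$.*

*Proof.* *i)* The transposition of $r$ and $s$ is the identity modulo $J_{rs}$, and changes the sign of each $d_{rs}b$. It therefore acts by $-1$ on the square zero ideal $J_{rs}$.

*ii)* There is nothing to prove if $m=0$. Otherwise $\nu(\alpha)\in J_{0m}$, so we may replace $x_m$ by $x_0$ in the second factor. The product is then the expression defining $\nu(\alpha\beta)$.

*iii)* If $g$ is a form then so is $\delta g$, since on the diagonal $x_{i-1}=x_i$ two terms cancel and the rest vanish. Each term of $\delta(b_0\otimes\cdots\otimes b_n)$ but the first has a 1 in a position $i\geq1$, so that

$$\varphi\delta(b_0\otimes\cdots\otimes b_n)=db_0\,db_1\cdots db_n .$$

This is zero if some $b_i$ is 1. Expanding as in lemma 1.2, we obtain $\varphi\delta\nu=d$, which also shows that $d$ is well defined. It remains to apply $\nu$. □

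## 2. Forms with values in a sheaf

**2.1** Let $F$ be a pointed sheaf on $S$. The constructions below are natural, so we keep the affine notation, with $\mathrm{Spec}(B)$ étale over $X$. For a nilpotent commutative $B$-algebra $N$ without unit, set

$$\tilde F(N)=\ker\big(F(B\oplus N)\to F(B)\big).$$

We assume that *$\tilde F$ preserves fiber products*. This is a special case of the pushout reversal condition imposed on $F_X$ in [1] definitions 2.1 and 2.4, and it holds for every pointed $S$-scheme. As $\tilde F(0)$ is a point, $\tilde F$ then preserves finite products and kernels. In particular, for an ideal $\mathfrak a\subset N$, the set $\tilde F(\mathfrak a)$ consists of the elements of $\tilde F(N)$ which are trivial modulo $\mathfrak a$.

Following [6], write $\mathrm{Lie}(F,M)=\tilde F(M)$ for a $B$-module $M$ with zero multiplication, and $\mathrm{Lie}(F_X)=\tilde F(B)$ when $M$ is the module $B$. Since products are preserved, the operations of $M$ make $\mathrm{Lie}(F,M)$ a $B$-module, depending linearly on $M$. Viewing elements of $M$ as maps $B\to M$, we obtain a natural map

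$$\mathrm{Lie}(F_X)\otimes_BM\longrightarrow\mathrm{Lie}(F,M). \tag{2.1.1}$$

It is bijective for $M=B$, hence for $M$ projective of finite type.

For $n\geq1$, let $\Psi^n(F)$ be the set of elements of $F(A_n)$ which are trivial on the diagonals $x_{i-1}=x_i$.

**Theorem 2.1** (*cf.* [1] §2.3 and proposition 2.5). *The map $\nu$ induces a bijection*

$$\mathrm{Lie}(F,W^n)\simeq\Psi^n(F).$$

*The set $\Psi^n(F)$ may equally be defined by the diagonals $x_0=x_i$, or by all diagonals. Moreover:*

*i) If $X/S$ is smooth, strong $F$-valued $n$-forms are the elements of $\mathrm{Lie}(F_X)\otimes_B\Omega^n_{B/R}$.*

*ii) If $F$ is a pointed $S$-scheme $G$, and $\omega_G$ is the conormal module of its section, then $\Psi^n(G)\simeq\mathrm{Hom}_R(\omega_G,W^n)$. For $G$ smooth, this is $\mathrm{Lie}(G)\otimes_RW^n$.*

*Proof.* Take any of the three families of diagonals. By (1.3.1), $\Psi^n$ is the kernel of the homomorphism $\mathfrak m\to\mathfrak m\times\cdots\times\mathfrak m$ given by the corresponding substitutions of $x_r$ for $x_s$, with $r<s$. An element of $F(A_n)$ which is trivial on a diagonal lies in $\tilde F(\mathfrak m)$. Applying $\tilde F$ therefore gives $\Psi^n(F)=\tilde F(\Psi^n)$. Now $\Psi^n\subset J_{01}$ has zero multiplication, and $\nu$ identifies it with $W^n$.

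Assertion *i)* follows from (2.1.1). For *ii)*, a point of $G$ which is trivial modulo a square zero ideal factors through the first neighborhood $\mathrm{Spec}(R\oplus\omega_G)$ of the section. If $G$ is smooth, $\omega_G$ is projective of finite type, with dual $\mathrm{Lie}(G)$. □

**2.2** Suppose now that $F$ is a sheaf of groups, and put $[f,g]=fgf^{-1}g^{-1}$. The commutator calculus of [6], [8] and [1] §2.5 comes down to one statement.

**Lemma 2.2.** *For ideals $\mathfrak a,\mathfrak b\subset N$, we have $[\tilde F(\mathfrak a),\tilde F(\mathfrak b)]\subset\tilde F(\mathfrak{ab})$.*

*Proof.* After dividing by $\mathfrak{ab}$, we may assume that $\mathfrak{ab}=0$. The sum $\mathfrak a\times\mathfrak b\to N$ is then an algebra homomorphism. It induces a group homomorphism from the direct product $\tilde F(\mathfrak a)\times\tilde F(\mathfrak b)$ to $\tilde F(N)$ extending both inclusions, so the two subgroups commute. □

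The same argument with $\mathfrak a=\mathfrak b=N=M$ shows that the group law on $\mathrm{Lie}(F,M)$ is its addition. Applied to the ideals generated by $M$ and $M'$ in $(B\oplus M)\otimes_B(B\oplus M')$, the lemma provides a natural pairing

$$[\ ,\ ]:\mathrm{Lie}(F,M)\times\mathrm{Lie}(F,M')\longrightarrow\mathrm{Lie}(F,M\otimes_BM'). \tag{2.2.1}$$

For $M=M'=B$, this is the usual definition of the bracket on $\mathrm{Lie}(F_X)$.

The pairing is anti-symmetric. It is biadditive because these commutators are central, again by the lemma, and so it is bilinear by naturality. In a tensor product of three such rings, the Hall–Witt identity

$$[[f,g],ghg^{-1}]\;[[g,h],hfh^{-1}]\;[[h,f],fgf^{-1}]=1$$

reduces to the Jacobi identity. Indeed $ghg^{-1}=h\,[h^{-1},g]$, and $[h^{-1},g]$ commutes with $[f,g]$ by the lemma. The other two factors simplify in the same way.

Composing (2.2.1) with the graded commutative product of $W$ thus makes $\bigoplus_n\mathrm{Lie}(F,W^n)$ a graded Lie algebra. By naturality, $[Y\otimes\alpha,Z\otimes\beta]=[Y,Z]\otimes\alpha\beta$.

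**Proposition 2.3** (*cf.* [1] proposition 2.10). *For $f\in\Psi^m(F)$ and $g\in\Psi^n(F)$ with $m,n\geq1$, this bracket corresponds under theorem 2.1 to the commutator $[f(x_0,\dots,x_m),\,g(x_m,\dots,x_{m+n})]$.*

*Proof.* Write $g(x_m,x_{m+1},\dots)=g(x_0,x_{m+1},\dots)\,k$. Both $k$ and $f(x_0,\dots,x_m)$ lie in $\tilde F(J_{0m})$, which is abelian by lemma 2.2. We may therefore omit $k$ from the commutator. Its two entries then come from $B$-algebra homomorphisms of $B\oplus W^m$ and $B\oplus W^n$ into $A_{m+n}$, whose tensor product sends $\alpha\otimes\beta$ to $\nu(\alpha\beta)$. □

## 3. The structure equations for a group scheme

**3.1** Let $G$ be any $S$-group scheme. Locally on $S$, its unit section lies in an affine open set, where it is defined by an ideal $I$ with $I/I^2=\omega_G$. A point $g\in\tilde G(\mathfrak m)$ is determined by its values $g(z)\in\mathfrak m$ for $z\in I$. On an infinitesimal neighborhood of the unit of any prescribed order, the group law sends $z$ to

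$$z\otimes1+1\otimes z+\sum_j z'_j\otimes z''_j,\qquad z'_j,z''_j\in I .$$

Since $\mathfrak m$ is nilpotent, a large enough order gives

$$(gh)(z)=g(z)+h(z)+\sum_jg(z'_j)\,h(z''_j). \tag{3.1.1}$$

By theorem 2.1, a form $u\in\Psi^n(G)$ is given by $u(z)=\nu(\bar u(z))$ for a unique linear map $\bar u:\omega_G\to W^n$. Formula (3.1.1) gives $u^{-1}(z)=-u(z)$, so an odd permutation of the vertices inverts $u$. We put $d\bar u=d\circ\bar u$ and, for $n=1$,

$$[\bar u]^{(2)}(z)=\sum_j\bar u(z'_j)\,\bar u(z''_j).$$

This is the operation of [1] (2.7.6), which stands for $\frac12[\bar u,\bar u]$.

**Theorem 3.1** (*cf.* [1] theorem 3.3). *For $u\in\Psi^1(G)$, the 2-form $v=u(x_0,x_1)\,u(x_1,x_2)\,u(x_2,x_0)$ satisfies*

$$\bar v=d\bar u+[\bar u]^{(2)} .$$

*Proof.* Evaluate $v\cdot u(x_0,x_2)=u(x_0,x_1)\,u(x_1,x_2)$ at $z$ by (3.1.1). There are no quadratic terms on the left, because both factors send $I$ into $J_{02}$. Hence

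$$v(z)=\delta(u(z))+\sum_ju(z'_j)*u(z''_j),$$

and proposition 1.4 applies. □

**3.2** Let $\chi$ be an $\underline{\mathrm{Aut}}(G)$-valued 1-form, that is, an automorphism of $G$ over $A_1=B\oplus\Omega^1$ which reduces to the identity over $B$. It acts on the conormal module $A_1\otimes_R\omega_G$ by

$$1\otimes z\longmapsto1\otimes z+\sum_j\eta_j\otimes z_j,\qquad\eta_j\in\Omega^1 .$$

Set $[\chi,\bar u](z)=\sum_j\eta_j\,\bar u(z_j)$. When $X$ and $G$ are smooth, this is by transposition the action of $\mathrm{Lie}(\underline{\mathrm{Aut}}(G))$ on $\mathrm{Lie}(G)$ combined with the product of forms, as in [1] §2.8.

**Theorem 3.2** (*cf.* [1] theorems 3.7 and 3.13, for $n=2,3$). *Let $u\in\Psi^n(G)$ with $n\geq2$. The product*

$$v=\chi(x_0,x_1)\big(u(x_1,\dots,x_{n+1})\big)\ \prod_{i=1}^{n+1}u(x_0,\dots,\widehat{x_i},\dots,x_{n+1})^{(-1)^i}$$

*does not depend on the order of its factors. It is an $(n+1)$-form, and*

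$$\bar v=d\bar u+[\chi,\bar u].$$

*Proof.* Number the factors from $0$ to $n+1$. Since $u$ factors through the first neighborhood of the unit, factor $0$ sends $z$ to

$$u(z)(x_1,\dots,x_{n+1})+\sum_j\nu(\eta_j)*u(z_j).$$

Thus for every $i$, factor $i$ sends $I$ into all the $J_{rs}$ with $r,s\neq i$. As $n\geq2$, any two factors send $I$ into a common $J_{rs}$, so the products of their values are zero. No quadratic term of (3.1.1) survives, whatever the order of multiplication, and

$$v(z)=\delta(u(z))+\sum_j\nu(\eta_j)*u(z_j).$$

By proposition 1.4, this is $\nu\big(d\bar u(z)+[\chi,\bar u](z)\big)$. □
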